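\documentclass[10pt]{amsart}

\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}

\newtheorem{Ex}[thm]{Example}
\newtheorem{Ques}[thm]{Question}
\newtheorem{Conj}[thm]{Conjecture}

\newcommand{\pr}[1]{{{\bf P}^{#1}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\II}{{\mathcal{I}}}
\newcommand{\JJ}{{\mathcal{J}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}

\begin{document}

\title[The smallest counterexamples to Harbourne's conjecture]{The smallest counterexamples to Harbourne's conjecture for points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, in characteristic 0, the integers $n$ such that the ideal $I$ of every set of $n$ distinct points of $\pr2$ satisfies $I^{(2r-1)}\subseteq I^r$ for all $r$: they are the integers $n\le 16$ other than $12$. We show that the dual Hesse configuration is the only counterexample with at most 16 points, and that no counterexample, of any size, lies on a cubic curve.
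\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $k$ be an algebraically closed field of characteristic 0 and let $R=k[x,y,z]$. For a finite set $Z$ of distinct points of $\pr2$, let $I=I(Z)\subseteq R$ be the ideal generated by the forms which vanish on $Z$. The {\it symbolic powers} of $I$ are the ideals
$$I^{(m)}=\bigcap_{p\in Z}I(p)^m,$$
so a form lies in $I^{(m)}$ exactly when it has multiplicity at least $m$ at each point of $Z$. By \cite{refELS} and \cite{refHoH} we always have $I^{(2r)}\subseteq I^r$. Huneke asked whether for $r=2$ this can be improved to $I^{(3)}\subseteq I^2$. Harbourne extended the question to a conjecture \cite[Conjecture 8.4.2]{refPSC}, which for points in the plane reads as follows.

\begin{Conj}\label{conj}
If $I$ is the ideal of a finite set of points of $\pr2$, then $I^{(2r-1)}\subseteq I^r$ for all $r\ge1$.
\end{Conj}

The conjecture holds for generic points \cite{refBH} and for various special configurations \cite{refHaH, refBCH}, and it has recently been shown that for each fixed $I$ the containment holds when $r\gg0$ \cite{refBHM}. In general, however, it is false. Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite{refDST} found that $I^{(3)}\not\subseteq I^2$ for the {\it dual Hesse configuration}, which consists of the 12 singular points of the nine lines
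$$(x^3-y^3)(y^3-z^3)(z^3-x^3)=0.$$
Later counterexamples include the Fermat configurations of $m^2+3$ points for $m\ge4$ \cite{refHS}, a configuration of 19 real points \cite{refCz}, and the preimages of counterexamples under finite maps of the plane \cite{refA}. All of these have more than 12 points. On the other hand, the positive results just mentioned restrict either the position of the points or the exponent, so they do not exclude a smaller counterexample. As far as we know, it has remained open whether 12 is the minimum, and whether there are other counterexamples with 12 points. More generally, one has the following problem.

\begin{Ques}\label{mainques}
For which $n$ does Conjecture \ref{conj} hold for every set of $n$ points of $\pr2$?
\end{Ques}

In this paper we answer Question \ref{mainques} completely. Conjecture \ref{conj} holds for every set of $n$ points if and only if $n\le16$ and $n\ne12$, and the answer is the same for Huneke's containment $I^{(3)}\subseteq I^2$ alone (Corollary \ref{allN}). Moreover, if $Z$ has at most 16 points, then $I^{(2r-1)}\subseteq I^r$ fails only when $r=2$ and $Z$ is projectively equivalent to the dual Hesse configuration (Theorem \ref{sixteen}). Along the way we prove Conjecture \ref{conj} for any number of points on any cubic curve. We also obtain an effective form, for points in the plane, of the stable containment of \cite{refBHM}: we have $I^{(2r-1)}\subseteq I^r$ as soon as $Z$ lies on a curve of degree $r$ or has at most $r^2+3r$ points (Theorem \ref{lowdegree}).

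The method is to bound from both sides the degree of a form $F\in I^{(2r-1)}$ which is not in $I^r$. The upper bound is a bound on the saturation degree of $I^r$. It sharpens the one of \cite{refGGP, refCh}, which was applied to containments in \cite{refBH}, and it is obtained from the complexes associated to symmetric powers, as in \cite{refSe, refEHL}. For the lower bound we remove the $r$th power factors of $F$ and apply Nadel vanishing. This step is taken from \cite{refBHM}, and the use of vanishing theorems for such bounds goes back to \cite{refEV}. We then perturb the divisor of $F$ by a curve of low degree through some of the points. Comparing the resulting bounds leaves very few possibilities for the Hilbert function of a small counterexample.

For a finite set $Z\subset\pr2$ with ideal $I$ and ideal sheaf $\II_Z$ we will write:
\begin{itemize}
\item[$\bullet$] $\alpha(I)$ for the least degree of a nonzero form in $I$;
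\item[$\bullet$] $h_i=h_i(Z)=\dim (R/I)_i-\dim(R/I)_{i-1}$, the sequence $(h_0,h_1,\ldots)$ being the {\it $h$-vector} of $Z$;
\item[$\bullet$] $\delta_j(Z)=|Z|-\dim(R/I)_j=\sum_{i>j}h_i=h^1(\pr2,\II_Z(j))$;
\item[$\bullet$] $s_1\ge s_2\ge\cdots\ge s_c$ for the degrees of the minimal syzygies of $I$ when $Z\neq\emptyset$, and $\tau=s_1-3$.
\end{itemize}

\section{Background}\label{bg}

This section collects the facts on Hilbert functions, powers of ideals and vanishing which are used below. By a {\it curve} we mean a nonzero effective divisor on $\pr2$, and $V(G)$ denotes the divisor defined by a form $G$. For a curve $C$, the intersection $Z\cap C$ is meant set theoretically.

Let $Z\ne\emptyset$ and $I=I(Z)$. The minimal free resolution of $I$ has the form
\begin{equation}\label{res}
0\to\bigoplus_{j=1}^cR(-s_j)\to\bigoplus_{i=0}^cR(-d_i)\to I\to0,
\end{equation}
where $d_i\le s_1-1$ for all $i$, and $c=1$ if and only if $Z$ is a complete intersection (see \cite[Chapter 3]{refE}). The quotient of $R/I$ by a general linear form is an Artinian quotient of a polynomial ring in two variables. Its Hilbert function is the $h$-vector of $Z$, and its socle has a basis of elements of degrees $s_1-2,\ldots,s_c-2$. This gives the following facts.
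\begin{itemize}
\item[(H1)] We have $h_i=i+1$ for $0\le i<\alpha(I)$, and $h_i\ge h_{i+1}$ for $i\ge\alpha(I)-1$.
\item[(H2)] We have $h_i>0$ if and only if $0\le i\le s_1-2$. Thus $\delta_\tau(Z)>0$. If $s_1=s_2$, then $\delta_\tau(Z)\ge2$.
\item[(H3)] If $c\ge2$, then $h_i\ge2$ for $1\le i\le s_2-2$.
\end{itemize}
(For (H3) it is enough by (H1) to see that $h_{s_2-2}\ge2$. This is clear if $s_1=s_2$. If $s_1>s_2$, then in degree $s_2-2$ there is both a nonzero socle element and an element not in the socle.)

After choosing coordinate vectors for the points, $\delta_j(Z)$ is the dimension of the space of tuples $(\lambda_p)_{p\in Z}$ such that $\sum_p\lambda_pf(p)=0$ for all $f\in R_j$. In particular, removing one point from $Z$ lowers $\delta_j$ by at most 1. If $C=V(G)$ has degree $e$, then $(\lambda_p)\mapsto(G(p)\lambda_p)$ maps this space to the corresponding space for $Z\setminus C$ in degree $j-e$, and the kernel consists of the tuples supported on $C$. Hence
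\begin{equation}\label{residual}
\delta_j(Z)\le\delta_j(Z\cap C)+\delta_{j-e}(Z\setminus C).
\end{equation}

We will use a theorem of Davis \cite{refD} (see also \cite[Section 2]{refBGM}): if $h_j=h_{j+1}=e>0$, then the forms in $I_{j+1}$ have a greatest common divisor of degree $e$.

\begin{lem}\label{flat}
If $h_j=h_{j+1}=e>0$ for some $j$, then there is a curve $C$ of degree $e$ with $\delta_\tau(Z\cap C)>0$.
\end{lem}

\begin{proof}
Let $G$ be the common divisor given by Davis's theorem, let $C=V(G)$ and let $Z'=Z\setminus C$. For $i\le j+1$ every form in $I_i$ is divisible by $G$, so $I_i=G\,I(Z')_{i-e}$ and
$$\dim(R/I)_i=\dim(R/(G))_i+\dim(R/I(Z'))_{i-e}.$$
Since $e=h_j\le j+1$, taking differences at $i=j+1$ gives $e=e+h_{j+1-e}(Z')$. Thus $h_{j+1-e}(Z')=0$, and so $\delta_i(Z')=0$ for all $i\ge j-e$. By (H2) we have $j\le\tau$, hence $\delta_{\tau-e}(Z')=0$, and \eqref{residual} gives $\delta_\tau(Z\cap C)\ge\delta_\tau(Z)>0$.
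\end{proof}

The next lemma provides the upper bound. What matters for us is that it involves $s_2$ as well as $s_1$.

\begin{lem}\label{sat}
Let $r\ge2$ and suppose that $(I^r)_t\ne (I^{(r)})_t$. Then $Z$ is not a complete intersection, and
$$t\le (r-1)s_1+s_2-r-1.$$
\end{lem}

\begin{proof}
Write the sheafification of \eqref{res} as $0\to\cA\to\cB\to\II_Z\to0$. It induces a complex
$$\textstyle\bigwedge^2\cA\otimes S^{r-2}\cB\xrightarrow{\ \varphi\ }\cA\otimes S^{r-1}\cB\xrightarrow{\ \psi\ }S^r\cB\xrightarrow{\ \varepsilon\ }\II_Z^r\to0$$
with $\varepsilon$ surjective. The complex is exact away from $Z$, since there $\cA$ is a subbundle of $\cB$ with invertible quotient. We have $H^0(\II_Z^r(t))=(I^{(r)})_t$, and the image of $H^0(S^r\cB(t))$ in this space is $(I^r)_t$. Our hypothesis therefore implies $H^1((\ker\varepsilon)(t))\ne0$.

The sheaves $\ker\varepsilon/\operatorname{im}\psi$ and $\ker\psi/\operatorname{im}\varphi$ have finite support, so they have no higher cohomology. Hence $H^1((\operatorname{im}\psi)(t))\ne0$. Since $\cA\otimes S^{r-1}\cB(t)$ is a sum of line bundles, it has no $H^1$, so $H^2((\ker\psi)(t))\ne0$. It follows that $H^2((\operatorname{im}\varphi)(t))\ne0$, and finally that $H^2(\bigwedge^2\cA\otimes S^{r-2}\cB(t))\ne0$. Thus $c\ge2$, and some line bundle summand of $\bigwedge^2\cA\otimes S^{r-2}\cB(t)$ has degree at most $-3$. Every summand has degree at least $t-s_1-s_2-(r-2)(s_1-1)$, and the inequality follows.
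\end{proof}

The lower bounds will come from the following standard consequence of Nadel's vanishing theorem.

\begin{lem}\label{nadel}
Let $\Delta$ be an effective ${\bf Q}$-divisor on $\pr2$ in which every prime divisor has coefficient less than $1$. Let $Y$ be a finite set of points at each of which $\Delta$ has multiplicity at least $2$. If $\delta_j(Y)>0$, then $\deg\Delta\ge j+3$.
\end{lem}

\begin{proof}
Let $\JJ$ be the multiplier ideal of $\Delta$. Since the coefficients are less than 1, $\JJ$ is trivial outside the finitely many singular points of the support of $\Delta$. It is nontrivial at every point where $\Delta$ has multiplicity at least 2 \cite[Proposition 9.3.2]{refL}. Thus $\JJ\subseteq\II_Y$ and the quotient has finite support, so $H^1(\JJ(j))\to H^1(\II_Y(j))$ is surjective. But Nadel vanishing \cite[Theorem 9.4.8]{refL} says that $H^1(\JJ(j))=0$ whenever $j+3>\deg\Delta$.
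\end{proof}

Let $r\ge2$. We will call a form $F$ an {\it $r$-witness} for $Z$ if $F\in I(Z)^{(2r-1)}$ and $F\notin I(Z)^r$. An $r$-witness is {\it primitive} if it is not divisible by the $r$th power of a nonconstant form. Thus a primitive 2-witness is squarefree.

\begin{lem}\label{primitive}
Let $F$ be an $r$-witness for $Z$, and write $F=G^rF'$ where $F'$ is not divisible by the $r$th power of a nonconstant form. Then $F'$ is a primitive $r$-witness for $Z'=Z\setminus V(G)$.
\end{lem}

\begin{proof}
The forms $F$ and $F'$ have the same multiplicity at each point of $Z'$, so $F'\in I(Z')^{(2r-1)}$. Since $G\,I(Z')\subseteq I(Z)$, if $F'$ were in $I(Z')^r$, then $F$ would be in $I(Z)^r$.
\end{proof}

\section{Points on Curves of Low Degree}\label{curves}

We begin by comparing the bounds of Lemmas \ref{sat} and \ref{nadel}. Part (c) of the next result is our main tool.

\begin{prop}\label{bounds}
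Let $r\ge2$ and assume that $Z$ has a primitive $r$-witness $F$ of degree $t$. Then $Z$ is not a complete intersection, and the following hold.
\begin{itemize}
\item[(a)] $(r-\frac12)s_1\le t\le(r-1)s_1+s_2-r-1$.
\item[(b)] $s_2\ge\frac12s_1+r+1$; in particular, $s_2\ge2r+2$.
\item[(c)] If $C$ is a curve with $\delta_\tau(Z\cap C)>0$, then $\deg C\ge r+1+s_1-s_2$. In particular, $\alpha(I(Z))\ge r+1$.
\end{itemize}
\end{prop}

\begin{proof}
Since $F$ lies in $I(Z)^{(r)}$ but not in $I(Z)^r$, Lemma \ref{sat} shows that $Z$ is not a complete intersection and gives the upper bound in (a). Let
$$\Delta=\frac{2}{2r-1}V(F).$$
The coefficients of $\Delta$ are at most $(2r-2)/(2r-1)<1$, and $\Delta$ has multiplicity at least 2 at each point of $Z$. Since $\delta_\tau(Z)>0$, Lemma \ref{nadel} gives $2t/(2r-1)\ge\tau+3=s_1$. This proves (a). Comparing the two ends of (a) gives the first inequality of (b), and the second follows because $s_1\ge s_2$.

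For (c) we may assume that $C$ is reduced. Let $e=\deg C$, and for rational $\theta$ with $0<\theta<\frac1{2r}$ let
$$\Delta_\theta=(1-\theta)\Delta+2\theta C.$$
This divisor has multiplicity at least 2 at each point of $Z\cap C$. Its coefficients are at most $(1-\theta)\frac{2r-2}{2r-1}+2\theta$. That expression is strictly increasing in $\theta$ and equals 1 at $\theta=\frac1{2r}$, so the coefficients are less than 1. By Lemma \ref{nadel}, $\deg\Delta_\theta\ge s_1$. Letting $\theta$ tend to $\frac1{2r}$ we obtain $(t+e)/r\ge s_1$. Hence $e\ge rs_1-t\ge r+1+s_1-s_2$ by (a). The last statement of (c) is the case $Z\subset C$.
\end{proof}

\begin{cor}\label{count}
If $Z$ has a primitive $r$-witness, then $|Z|\ge r^2+3r+1$.
\end{cor}

\begin{proof}
By Proposition \ref{bounds}(c) and (H1) we have $h_i=i+1$ for $0\le i\le r$. We claim that $h_i\ge2r+2-i$ for $r+1\le i\le2r$. For $i=2r$ this follows from (H3), since $s_2-2\ge2r$. Suppose that $r+1\le i<2r$, that $h_{i+1}\ge2r+1-i$, and that $h_i\le2r+1-i$. Then $h_i\le r<i+1$, so (H1) gives $h_i\ge h_{i+1}$, and hence $0<h_i=h_{i+1}\le r$. By Lemma \ref{flat} this contradicts Proposition \ref{bounds}(c). The claim follows by descending induction, and so
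$$|Z|\ge(1+2+\cdots+(r+1))+((r+1)+\cdots+3+2)=r^2+3r+1.$$
\end{proof}

Proposition \ref{bounds}(c) excludes cubics when $r\ge3$. For $r=2$ they are a borderline case, which we handle using B\'ezout's theorem.

\begin{lem}\label{cubic}
If $Z$ has a primitive $2$-witness, then $\delta_\tau(Z\cap C)\le1$ for every cubic curve $C$.
\end{lem}

\begin{proof}
Let $D$ be the reduced curve defined by the witness. By Proposition \ref{bounds} we have $\tau\ge3$ and $\deg D\le2s_1-3=2\tau+3$, and $\delta_\tau(Z\cap C')=0$ for every curve $C'$ of degree at most 2. Suppose that $Y=Z\cap C$ has $\delta_\tau(Y)\ge2$. Then $C$ must be reduced.

Let $C_1$ be any irreducible component of $C$, let $e=\deg C_1$, and let $Y_1$ be the set of points of $Y$ which lie on no other component of $C$. We claim that
\begin{equation}\label{many}
|Y_1|\ge e\tau+1.
\end{equation}
Put $j=\tau-3+e$. We have $\delta_j(Y_1)\ge2$: this is our assumption if $C_1=C$, and otherwise it follows by applying \eqref{residual} to the set $Y$ and the curve $C-C_1$. The curve $C_1$ has at most one singular point, so by removing one point from $Y_1$ we obtain a set $Y_2$ of smooth points of $C_1$ with $\delta_j(Y_2)\ge1$. Since $R_j\to H^0(C_1,\OO_{C_1}(j))$ is surjective, the line bundle $\OO_{C_1}(j)(-Y_2)$ has nonzero $H^1$. As $C_1$ is integral, the degree of this line bundle is at most the degree $e(e-3)$ of the dualizing sheaf. Thus $|Y_2|\ge ej-e(e-3)=e\tau$, which proves \eqref{many}.

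If some component $C_1$ of $C$ is not a component of $D$, then, since $D$ has multiplicity at least 3 at the points of $Y_1$, we obtain
$$3(e\tau+1)\le D\cdot C_1\le e(2\tau+3).$$
This says $e(\tau-3)+3\le0$, which is false.

Hence $D'=D-C$ is effective. It has degree at most $2\tau$, and it has no component in common with $C$ because $D$ is reduced. Choose any component $C_1$ of $C$. At a point of $Y_1$ the curves $C$ and $C_1$ have the same multiplicity $\mu\in\{1,2\}$, so the local intersection number of $D'$ and $C_1$ there is at least $(3-\mu)\mu=2$. Therefore $2(e\tau+1)\le D'\cdot C_1\le2e\tau$, which is again false.
\end{proof}

\begin{thm}\label{lowdegree}
Let $I$ be the ideal of a finite set $Z\subset\pr2$ and let $r\ge1$. Then $I^{(2r-1)}\subseteq I^r$ in each of the following cases:
\begin{itemize}
\item[(a)] $r\ge\alpha(I)$;
\item[(b)] $|Z|\le r^2+3r$;
\item[(c)] $Z$ lies on a cubic curve, not necessarily reduced or irreducible.
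\end{itemize}
\end{thm}

\begin{proof}
Suppose the containment fails. Then $r\ge2$, and by Lemma \ref{primitive} some subset of $Z$ has a primitive $r$-witness. Each of the three hypotheses passes to subsets, so we may assume that $Z$ itself has one. Now (a) contradicts Proposition \ref{bounds}(c), and (b) contradicts Corollary \ref{count}. In case (c), Proposition \ref{bounds}(c) gives $3\ge r+1+s_1-s_2$, so $r=2$ and $s_1=s_2$. But then $\delta_\tau(Z)\ge2$ by (H2), contrary to Lemma \ref{cubic}.
\end{proof}

\section{Small Sets of Points}\label{small}

We now answer Question \ref{mainques}. Throughout this section, let
$$F_H=(x^3-y^3)(y^3-z^3)(z^3-x^3)$$
and let $H$ be the dual Hesse configuration. Thus $H$ consists of the three coordinate vertices and the nine points $(1:a:b)$ with $a^3=b^3=1$. We call the nine components of $V(F_H)$ the {\it lines of $H$}. Each of them contains four points of $H$, each point of $H$ is on three of them, and any two of them meet in a point of $H$. The ideal
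$$I(H)=\big(x(y^3-z^3),\ y(z^3-x^3),\ z(x^3-y^3)\big)$$
is generated by three quartics, and $F_H$ is a 2-witness for $H$ \cite{refDST}. (Indeed, $x^3y^6$ and $x^3z^6$ have equal coefficients in every element of $I(H)^2$, but their coefficients in $F_H$ are $1$ and $-1$.)

The following characterization of $H$ is classical. We include a proof for the reader's convenience.

\begin{lem}\label{hesse}
Suppose nine distinct lines have the property that every point which lies on two of them lies on exactly three. Then in suitable coordinates they are the lines of $H$.
\end{lem}

\begin{proof}
Each line contains four triple points. Fix a triple point $p$. Each of the six lines not through $p$ has exactly one triple point which is on none of the three lines through $p$. Thus these six lines form two concurrent triples, with vertices $p'$ and $p''$, say, and each of the nine lines contains exactly one of $p,p',p''$. The third line through the intersection of a line of the first triple and a line of the second must belong to the third triple.

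If $p,p',p''$ were collinear, then in suitable affine coordinates the lines would be $x=a$, $y=b$ and $x+y=c$, with $a,b,c$ running over three-element sets $A,B,C\subset k$ such that $A+B\subseteq C$. Then $a+B=C$ for every $a\in A$, so $B$ would be invariant under a nonzero translation. This is impossible in characteristic 0. Hence we may take $p,p',p''$ to be the coordinate vertices. The lines are then $x=ay$, $y=bz$ and $x=cz$, with $a,b,c$ running over three-element sets $A,B,C\subset k^*$ such that $aB=C$ for every $a\in A$. The stabilizer of $B$ in $k^*$ thus has order 3, and $A$, $B$ and $C$ are cosets of it. Rescaling $x$ and $z$, we may assume that all three are the group of cube roots of 1.
\end{proof}

\begin{lem}\label{pencil}
Assume that $Z$ has a primitive $2$-witness and that $s_1\ge7$. Then any two linearly independent quartics in $I(Z)$ are relatively prime.
\end{lem}

\begin{proof}
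Suppose their greatest common divisor defines a curve $C$ of degree $e\in\{1,2,3\}$. Then $Z\setminus C$ is contained in a complete intersection of two curves of degree $4-e$. The $h$-vector of such a complete intersection ends with a 1 in degree $6-2e$. Since $\tau\ge4$, it follows that $\delta_{\tau-e}(Z\setminus C)=0$, except possibly when $\tau=4$ and $e=1$, in which case $\delta_{\tau-e}(Z\setminus C)\le1$.

If $\tau=4$ and $e=1$, then $s_1=s_2=7$ by Proposition \ref{bounds}(b), so $\delta_\tau(Z)\ge2$. Now \eqref{residual} gives $\delta_\tau(Z\cap C)\ge1$, contrary to Proposition \ref{bounds}(c). In all other cases \eqref{residual} gives $\delta_\tau(Z\cap C)\ge\delta_\tau(Z)>0$. By Proposition \ref{bounds}(c) we then have $e=3$ and $s_1=s_2$. Thus $\delta_\tau(Z\cap C)\ge\delta_\tau(Z)\ge2$, contrary to Lemma \ref{cubic}.
\end{proof}

\begin{prop}\label{core}
Assume that $|Z|\le16$ and that $F$ is a primitive $r$-witness for $Z$. Then $r=2$, and in suitable coordinates $Z=H$ and $F$ is a scalar multiple of $F_H$.
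\end{prop}

\begin{proof}
Let $n=|Z|$, $t=\deg F$ and $D=V(F)$. By Corollary \ref{count} we have $r=2$, so $D$ is reduced. By Theorem \ref{lowdegree}(c), $Z$ is not on a cubic, so its $h$-vector begins $(1,2,3,4)$. Proposition \ref{bounds} gives
\begin{equation}\label{rtwo}
\tfrac32s_1\le t\le s_1+s_2-3\qquad\hbox{and}\qquad s_2\ge\tfrac12s_1+3\ge6.
\end{equation}

First say $s_1=6$. Then $s_2=6$ and $t=9$, and $h_4\ge2$ by (H3), so $n\ge12$. If $D$ has $\nu$ irreducible components, then by the genus formula the delta invariants of its singular points add up to at most $\binom82+\nu-1\le36$. A point of multiplicity $\mu$ has delta invariant at least $\binom\mu2$, and $D$ has multiplicity at least 3 at each point of $Z$. Hence $\nu=9$ and $n=12$, the points of $Z$ have multiplicity exactly 3, and $D$ has no other singular points. The conclusion now follows from Lemma \ref{hesse}.

It remains to exclude $s_1\ge7$. In that case $s_2\ge7$ by \eqref{rtwo}, so $h_4,h_5\ge2$ by (H3). If $h_4=2$, then $h_4=h_5=2$ by (H1), which is impossible by Lemma \ref{flat} and Proposition \ref{bounds}(c). Thus $h_4\ge3$, and since $n\le16$ the $h$-vector is one of
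$$(1,2,3,4,3,2,1),\quad(1,2,3,4,3,2),\quad(1,2,3,4,3,3),\quad(1,2,3,4,4,2).$$
Note that $\dim I(Z)_4=5-h_4$.

For the first $h$-vector, $Z$ consists of 16 points on two quartics, which are relatively prime by Lemma \ref{pencil}. Thus $Z$ is a complete intersection, contrary to Proposition \ref{bounds}. For the other three we have $s_1=7$ by (H2), so $t=11$ by \eqref{rtwo}.

For the second $h$-vector, $Z$ consists of 15 base points of a pencil of quartics, which has no fixed component by Lemma \ref{pencil}. A general member $C$ of the pencil has no component in common with $D$, and we get the contradiction $45\le D\cdot C=44$.

For the last two $h$-vectors, $Z$ consists of 16 points on a quartic $C$, which is reduced since $Z$ is not on a cubic. Let $C'$ be the sum of the common components of $C$ and $D$, let $e=\deg C'$ (so $0\le e\le4$), and let $D'=D-C'$. Then $D'$ and $C$ have no common component. Let $a$ be the number of points of $Z$ at which $C'$ has multiplicity 1 or 2, and let $b$ be the number at which it has multiplicity at least 3. As $C'$ is reduced of degree at most 4, we have $b\le1$, and $b=0$ if $e\le2$. At a point of $Z$ where $C'$ has multiplicity $\mu\in\{1,2\}$, the local intersection number of $D'$ and $C'$ is at least $(3-\mu)\mu=2$. At a point of $Z$ not on $C'$, that of $D'$ and $C$ is at least 3. Therefore
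$$2a\le D'\cdot C'=e(11-e)\qquad\hbox{and}\qquad 3(16-a-b)+2a\le D'\cdot C=4(11-e).$$
Together these give $48\le44+\frac12e(3-e)+3b$. But the right hand side is at most $45$ if $e\le2$ and at most $47$ if $e\ge3$.
\end{proof}

We can now drop the assumption that the witness is primitive.

\begin{thm}\label{sixteen}
Let $I$ be the ideal of a set $Z$ of at most $16$ points of $\pr2$, and let $r\ge1$. Then $I^{(2r-1)}\not\subseteq I^r$ if and only if $r=2$ and $Z$ is projectively equivalent to the dual Hesse configuration.
\end{thm}

\begin{proof}
We recalled above that $I(H)^{(3)}\not\subseteq I(H)^2$. Conversely, let $F$ be an $r$-witness for $Z$. By Lemma \ref{primitive} and Proposition \ref{core}, we have $r=2$, and we may assume that $F=G^2F_H$ and $Z\setminus V(G)=H$. Let $Y=Z\cap V(G)$, so $|Y|\le4$. We must show that $Y$ is empty. Suppose not, so that $\deg G\ge1$.

Let $u=\dim I_4$. The three quartics which generate $I(H)$ have no common zero outside $H$, so $u\le2$. The $h$-vector of $Z$ begins $(1,2,3,4,5-u)$, and therefore
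$$\sum_{i\ge5}h_i=(12+|Y|)-(15-u)=|Y|+u-3.$$
Lemma \ref{sat}, applied to $Z$, shows that $Z$ is not a complete intersection and that $9+2\deg G\le s_1+s_2-3$. Using (H2) and (H3) we obtain
$$2\deg G\le(s_1-6)+(s_2-6)\le\sum_{i\ge5}h_i=|Y|+u-3\le3.$$
Thus $L=V(G)$ is a line, and either $|Y|=3$ and $u=2$, or $|Y|=4$ and $u\ge1$.

The form $F$ has multiplicity at least 3 at the points of $Y$, where $G^2$ has multiplicity only 2. So each point of $Y$ lies on a line of $H$. Since $L$ misses $H$, it is not itself a line of $H$, and hence distinct points of $Y$ lie on distinct lines of $H$. Each of these $|Y|$ lines contains five points of $Z$, so it is a component of every quartic through $Z$.

Three lines of $H$ together contain ten points of $H$ if they are concurrent, and nine otherwise. A fourth line of $H$ adds one further point in the first case and at most two in the second. So four lines of $H$ never contain all of $H$, which rules out the case $|Y|=4$, $u\ge1$. If $|Y|=3$, then a quartic through $Z$ consists of three fixed lines and a line through the remaining points of $H$, of which there are at least two. Thus $u\le1$, which rules out the other case.
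\end{proof}

To produce counterexamples with 17 or more points we use basic double links \cite{refLR}. We need only the following simple case.

\begin{lem}\label{bdl}
Let $J$ be the ideal of a finite set $W\subset\pr2$. Let $G$ be a nonconstant form which vanishes at no point of $W$, and let $f\in J$ be a form such that $V(f)$ and $V(G)$ meet transversally in a finite set $Y$. Then $I(W\cup Y)=GJ+(f)$.
\end{lem}

\begin{proof}
Clearly $GJ+(f)\subseteq I(W\cup Y)$. Since $I(Y)=(G,f)$, any $g\in I(W\cup Y)$ can be written as $g=Gg'+fg''$. Then $Gg'$ vanishes on $W$, so $g'\in J$.
\end{proof}

\begin{prop}\label{large}
For every $n\ge17$ there is a set of $n$ points of $\pr2$ whose ideal $I$ satisfies $I^{(3)}\not\subseteq I^2$.
\end{prop}

\begin{proof}
Let $J=I(H)$ and $f=(x^3-y^3)(y-z)(z-x)$. Then $f\in J$, and $f$ divides $F_H$. For $m\ge1$, let $G$ be a product of $m$ general linear forms, and let
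$$Z_0=H\cup(V(G)\cap V(f)),\qquad Z_1=H\cup(V(G)\cap V(F_H)).$$
Thus $Z_0\subset Z_1$, $|Z_0|=12+5m$ and $|Z_1|=12+9m$. The form $G^2F_H$ has multiplicity at least 3 at every point of $Z_1$.

We claim that $G^2F_H\notin I(Z_0)^2$. By Lemma \ref{bdl} we have $I(Z_0)^2\subseteq G^2J^2+fJ$, so otherwise $G^2(F_H-A)=fB$ for some $A\in J^2$ and $B\in J$. Since $f$ and $G$ are relatively prime, $B=G^2B'$ for some $B'$, and $B'\in J$ because $G$ vanishes at no point of $H$. But then $F_H=A+fB'\in J^2$, which is false.

It follows that $G^2F_H$ is a 2-witness for every set $Z$ with $Z_0\subseteq Z\subseteq Z_1$. The intervals $[12+5m,12+9m]$ for $m\ge1$ are $[17,21]$, $[22,30]$, $[27,39],\ldots$, and they cover all integers $n\ge17$.
\end{proof}

Theorem \ref{sixteen} and Proposition \ref{large} together give the answer to Question \ref{mainques}.

\begin{cor}\label{allN}
For a positive integer $n$, the following are equivalent:
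\begin{itemize}
\item[(a)] the ideal $I$ of every set of $n$ points of $\pr2$ satisfies $I^{(2r-1)}\subseteq I^r$ for all $r\ge1$;
\item[(b)] the ideal $I$ of every set of $n$ points of $\pr2$ satisfies $I^{(3)}\subseteq I^2$;
\item[(c)] $n\le16$ and $n\ne12$.
\end{itemize}
\end{cor}

\section{Examples and Questions}\label{quests}

All of the sets constructed in Proposition \ref{large} contain $H$, and the witnesses given there are not primitive. One might therefore expect Proposition \ref{core} to remain true somewhat beyond 16 points. The following example, which we have not seen elsewhere, shows that it fails already for 17.

\begin{Ex}
Let $k={\bf C}$. Put $x_1=x$, $x_2=y$, $x_3=-x-y$, $q=x_1x_2+x_1x_3+x_2x_3$ and $A_i=x_i^2-z^2$, and let $e_1,e_2,e_3$ be the elementary symmetric functions of $A_1,A_2,A_3$. The three forms $A_i$ have no common zero, so they are a regular sequence, and
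$$J=(A_2A_3,\ A_1A_3,\ A_1A_2)$$
is the ideal of the set $W$ of the 12 points at which two of them vanish. Let
$$f=x_1A_2A_3+x_2A_1A_3+x_3A_1A_2\in J.$$
Modulo $z$ we have $f\equiv x_1x_2x_3q$, so $f$ cuts out a set $Y$ of five distinct points on the line $z=0$. By Lemma \ref{bdl}, the ideal of the 17 points $Z=W\cup Y$ is $I=zJ+(f)$. (For the Euclidean metric defined by $-q$ on the real plane $z=1$, the set $Z$ consists of the 12 vertices of a regular hexagram, the three points at infinity on its sides, and the two circular points.)

Consider the squarefree form
$$F=z\,e_2e_3=z(q+z^2)(q+3z^2)A_1A_2A_3$$
of degree 11. At a point of $W$, two of the $A_i$ vanish and so does $e_2$. At the point $x_i=z=0$, the form $A_i$ has multiplicity 2 and $z$ vanishes. At the two points $q=z=0$, the first three factors vanish. Thus $F\in I^{(3)}$.

Suppose that $F\in I^2$. Since $I^2\subseteq z^2J^2+fJ$, we can write $F=z^2B+fg_0$ with $B\in J^2$ and $g_0\in J$. Then $g_0=zg$ with $g\in J$, and $e_2e_3=zB+fg$. Modulo $z$ we have $e_2e_3\equiv f^2$, so $g=f+zg'$ with $g'\in J$. Hence $e_2e_3-f^2=z(B+fg')\in zJ^2$. On the other hand, we have the identity
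$$f^2-e_2e_3=z^2\big(A_2^2A_3^2+A_1^2A_3^2+A_1^2A_2^2+e_1e_3+3z^2e_3\big).$$
(To check it, expand $f^2$ using $x_1^2=A_1+z^2$, $2x_2x_3=A_1-A_2-A_3-z^2$ and their permutations, and then use $e_1^2-4e_2=2z^2e_1+3z^4$.) The first four terms in the parentheses lie in $J^2$. It follows that $z^3A_1A_2A_3\in J^2\subseteq(A_1,A_2,A_3)^4$, and since the $A_i$ are a regular sequence, that $z^3\in(A_1,A_2,A_3)$. Taking the terms which are odd in $z$, we find that $z^2$ is a linear combination of $A_1,A_2,A_3$. This is impossible, because $x_1^2,x_2^2,x_3^2$ are linearly independent. Thus $F$ is a primitive 2-witness for $Z$.

Moreover, $Z$ contains no projective image of $H$. Indeed, all but two points of $Z$ are real, and two points of $H$ lie on at most six of the nine lines of $H$, so one of the lines would carry four real points of the image. But the four points of $H$ on a line of $H$ have nonreal cross ratio.
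\end{Ex}

The same remark on cross ratios shows that $H$ cannot be realized over ${\bf R}$. By Theorem \ref{sixteen}, Conjecture \ref{conj} therefore holds for all sets of at most 16 real points. In view of \cite{refCz}, the least number of points in a real counterexample is 17, 18 or 19. We do not know which.

\begin{Ques}
Is there a set of 17 or 18 points of the real projective plane whose ideal $I$ satisfies $I^{(3)}\not\subseteq I^2$?
\end{Ques}

Our arguments depend on the characteristic, above all through Lemma \ref{nadel}. This leaves the following question open.

\begin{Ques}
For which primes $p$ does Corollary \ref{allN} remain true over an algebraically closed field of characteristic $p$?
\end{Ques}

\end{document}
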